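\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,cite}

\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{applem}{Lemma}[section]

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\epsilon}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\proj}{\mathsf{P}}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{A Short Proof of Finite Sample Concentration\\ for Approximate Message Passing}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Approximate message passing (AMP) estimates a vector $\beta_0$ from the observation $y=A\beta_0+w$. When $A$ is an $n\times N$ Gaussian matrix, its performance is predicted by a scalar recursion known as state evolution. Rush and Venkataramanan proved that a pseudo-Lipschitz loss at iteration $t$ deviates from this prediction by $\e$ with probability at most $K_te^{-\kappa_tn\e^2}$, where $K_t$ and $1/\kappa_t$ grow like powers of $t!$. This paper gives a short, self-contained proof of their theorem. We write the algorithm in a pair of orthonormal bases in which $A$ is triangular, so that only one family of Gaussian vectors appears. A single event then controls all the randomness, and on this event the result follows from a deterministic induction on three quantities. The empirical Onsager coefficient, which can be a discontinuous function of the iterate, is recovered from one inner product through Stein's identity. The argument needs no smoothness of the denoisers beyond Lipschitz continuity, and it improves the bound to $2\exp(-n\e^2/C^{t+1})$.
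\end{abstract}

\begin{IEEEkeywords}
Approximate message passing, state evolution, concentration inequalities, Gaussian conditioning, Stein's identity.
\end{IEEEkeywords}

\section{Introduction}\label{sec:intro}

\IEEEPARstart{S}{uppose} that an unknown vector $\beta_0\in\R^N$ is observed through the linear model
\begin{equation}
y=A\beta_0+w,
\end{equation}
with a known matrix $A\in\R^{n\times N}$ and noise $w\in\R^n$. Write $\delta=n/N$, and let $A^*$ be the transpose of $A$. Approximate message passing (AMP) \cite{DMM,BM} produces estimates $\beta^1,\beta^2,\ldots$ using denoisers $\eta_s:\R\to\R$, which are applied to vectors entry by entry. Starting from $\beta^0=0$, $z^{-1}=0$ and $\lambda_0=0$, it computes for $s\ge0$
\begin{align}
z^s&=y-A\beta^s+\lambda_sz^{s-1}, & x^s&=A^*z^s+\beta^s,\label{eq:amp1}\\
\beta^{s+1}&=\eta_s(x^s), & \lambda_{s+1}&=\frac1n\sum_{i=1}^N\eta_s'(x^s_i).\label{eq:amp2}
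\end{align}
The number $\lambda_s$ is called the Onsager coefficient.

For Gaussian $A$, the vector $x^s$ behaves like $\beta_0$ plus white Gaussian noise, whose variance is given by the \emph{state evolution} recursion. Bayati and Montanari \cite{BM} proved this in the limit $n\to\infty$, using the conditioning technique of Bolthausen \cite{Bolt}. Rush and Venkataramanan \cite[Theorem 1]{RV} proved an exponential concentration inequality for finite $n$, and their method was extended to other algorithms in \cite{CR}. The proof in \cite{RV} carries eight groups of concentration statements through an induction, for vectors in both $\R^n$ and $\R^N$. Denoisers with kinks, such as soft thresholding, are treated in a separate supplement.

Several other non-asymptotic analyses are now available. Li and Wei \cite{LW1,LW2} expand the iterates along orthonormal bases generated by the algorithm. For sparse and robust regression they reach polynomially many iterations, with an error of order $(t\log^2n/n)^{1/3}$. A leave-one-out analysis is given in \cite{BHX}, and a wider class of iterations is studied in \cite{CCPV}. The simplest argument we know of, and the closest to ours, is the Gaussian coupling of Reeves \cite{Reeves}. It attains the error rate $n^{-1/2}$ for general iterations with Lipschitz updates, including AMP with deterministic Onsager coefficients. It does not cover \eqref{eq:amp1}--\eqref{eq:amp2}, where $\lambda_{s+1}$ may be a discontinuous function of $x^s$.

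\emph{Main Contributions}: We give a short proof of \cite[Theorem 1]{RV}, including the empirical Onsager coefficient and denoisers with kinks. Two observations make this possible. First, the update of $z^s$ is linear, so one can choose bases in which $A$ is triangular and $z^s$ is described by $s+2$ numbers. This removes the half of the usual analysis that concerns vectors in $\R^n$. Second, $\lambda_{s+1}$ can be recovered from the inner product of $\beta^{s+1}$ with one Gaussian vector, so the regularity of $\eta_s'$ plays no role. The proof uses no earlier result on AMP, and it removes the factorials from the constants.

\subsection{Assumptions}\label{sec:assume}

The matrix $A$, the signal $\beta_0$ and the noise $w$ are independent.

\textbf{Measurement Matrix:} The variables $A_{ij}$ are independent $\mathcal N(0,1/n)$.

\textbf{Signal:} The coordinates $\beta_{0,i}$ are independent copies of a sub-Gaussian variable $\beta\sim p_\beta$ with $\E\beta^2>0$.

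\textbf{Measurement Noise:} The coordinates $w_i$ are independent, with a common sub-Gaussian law $p_w$ of mean zero and variance $\sigma^2\ge0$.

\textbf{The Functions $\eta_s$:} Each $\eta_s$ is Lipschitz, and $\eta_s'$ is a bounded Borel function equal to its derivative almost everywhere.

These are the assumptions of \cite{RV}, except that we do not ask $\eta_s'$ to be piecewise differentiable.

Section \ref{sec:SE} recalls state evolution and the stopping criterion, and Section \ref{sec:main} states the theorem. Section \ref{sec:proof} deduces the theorem from a comparison between AMP and a vector with independent entries (Lemma \ref{lem:main}). That comparison is proved in Section \ref{sec:lemproof}. The two concentration inequalities we use are in Appendix \ref{app}.

\section{State Evolution}\label{sec:SE}

Let $Z\sim\mathcal N(0,1)$ be independent of $\beta$. State evolution is the recursion
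\begin{equation}\label{eq:SE}
\sigma_0^2=\frac{\E\beta^2}{\delta},\qquad \tau_s^2=\sigma^2+\sigma_s^2,\qquad
\sigma_{s+1}^2=\frac1\delta\,\E\big[(\beta-\eta_s(\beta+\tau_sZ))^2\big].
\end{equation}
It has a version that describes all iterations jointly. For square integrable random variables put $\langle X,X'\rangle:=\E[XX']/\delta$. Define recursively a centered Gaussian sequence $(H_s)_{s\ge0}$, independent of $\beta$, and variables $(Q_s)_{s\ge0}$ by
\begin{equation}\label{eq:joint}
Q_0=\beta,\qquad \E[H_rH_s]=\sigma^2+\langle Q_r,Q_s\rangle,\qquad Q_{s+1}=\beta-\eta_s(\beta+H_s).
\end{equation}
Then $\langle Q_s,Q_s\rangle=\sigma_s^2$ and $\E H_s^2=\tau_s^2$.

\subsection{Stopping Criterion}

Let $\sigma_s^\perp$ be the distance from $Q_s$ to the span of $Q_0,\ldots,Q_{s-1}$ in the inner product $\langle\cdot,\cdot\rangle$. Let $\tau_s^\perp$ be the $L^2$ distance from $H_s$ to the span of $H_0,\ldots,H_{s-1}$. Their squares are the Schur complements defined in \cite[Sec.~IV-B]{RV}, where $\langle Q_r,Q_s\rangle$ is denoted by $\tilde E_{r,s}$ and $H_s$ by $-\tau_s\tilde Z_s$.

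Given thresholds $\varepsilon_1,\varepsilon_2,\varepsilon_3>0$, the stopping time $T^*$ of \cite{RV} is the least $s>0$ with $\sigma_s^2<\varepsilon_1$, $(\sigma_s^\perp)^2<\varepsilon_2$ or $(\tau_s^\perp)^2<\varepsilon_3$. We use only the following consequence:
\begin{equation}\label{eq:stop}
\sigma_s^\perp\ge\min\{\sigma_0,\sqrt{\varepsilon_2}\}>0\qquad\text{for }0\le s<T^*.
\end{equation}

\section{Main Result}\label{sec:main}

Call $\phi:\R^2\to\R$ pseudo-Lipschitz with constant $L_\phi$ if $|\phi(x)-\phi(x')|\le L_\phi(1+\norm x+\norm{x'})\norm{x-x'}$ for all $x,x'$. Fix such a function and an iteration $0\le t<T^*$. Let $M\ge1$ be any number such that
\begin{equation}\label{eq:M}
L_\phi\le M,\qquad \max_{s\le t}\,\sup_x|\eta_s'(x)|\le M,\qquad \max_{s\le t+1}\tau_s\le M,\qquad \min_{s\le t}\sigma_s^\perp\ge\frac1M .
\end{equation}
Such a number exists by \eqref{eq:stop}.

\begin{thm}\label{thm:main}
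Under the assumptions of Section \ref{sec:assume}, for every $\e\in(0,1)$,
\begin{equation}\label{eq:main}
P\left(\left|\frac1N\sum_{i=1}^N\phi(\beta^{t+1}_i,\beta_{0,i})-\E\,\phi\big(\eta_t(\beta+\tau_tZ),\beta\big)\right|\ge\e\right)\le2\exp\left(-\frac{n\e^2}{C^{t+1}}\right).
\end{equation}
The constant $C$ depends only on $M,\delta,p_\beta,p_w$, and not on $t$, $n$ or $\e$.
\end{thm}

\emph{Remarks}:

1. The bound in \cite[Theorem 1]{RV} is $K_te^{-\kappa_tn\e^2}$, with $K_t=C^{2t}(t!)^{10}$ and $\kappa_t=c^{-2t}(t!)^{-22}$. For $t\ge1$ it follows from \eqref{eq:main}, since $t+1\le2t$. For $t=0$ these formulas have to be read as unspecified constants, which \eqref{eq:main} provides. The literal values $K_0=\kappa_0=1$ are ruled out by rescaling $\phi$.

2. Our constant is independent of $t$ in the same sense as the constants of \cite{RV}. The proof there absorbs the Lipschitz constants, the stopping thresholds and the state evolution variances into them; see, for example, Lemma 6 and part (b)(iii) of Step 3 in \cite[Sec.~V]{RV}. Condition \eqref{eq:M} makes this dependence explicit. Some control of the variances is necessary. For instance, take $\beta\sim\mathcal N(0,1)$, $\phi(a,b)=ab$ and $\eta_t(x)=x+\theta$. The parameter $\theta$ enters the deviation in \eqref{eq:main} only through the term $\theta N^{-1}\sum_i\beta_{0,i}$, so for fixed $n$ the probability tends to one as $\theta\to\infty$.

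3. For fixed $M$ and $\e$, the bound tends to zero when $t\le c\log n$ with $c<1/\log C$. The range obtained in \cite{RV} is $t=o(\log n/\log\log n)$. For deterministic Onsager coefficients, the range $t=o(\log n)$ was obtained in \cite{Reeves}, subject to a bound on the condition number of the state evolution covariance.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We express the algorithm and state evolution in orthonormal bases, extract independent Gaussian vectors from $A$, and use these vectors to compare the two.

\subsection{Notation and Definitions}

The letter $C$ denotes a large constant depending only on $M,\delta,p_\beta,p_w$, which may change from line to line. We write $\norm\cdot$ for the Euclidean norm of a vector and the operator norm of a matrix. Put $m:=t+2$. We may assume that $m\le\min\{n,N\}$, since otherwise the right side of \eqref{eq:main} exceeds one for large $C$. Define
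\[
q^s:=\frac{\beta_0-\beta^s}{\sqrt n},\qquad h^s:=\frac{x^s-\beta_0}{\sqrt n}.
\]

Apply the Gram--Schmidt procedure to two sequences:
\begin{align*}
q^0,\ldots,q^t\quad&\text{gives orthonormal vectors}\quad u_0,\ldots,u_t\in\R^N,\\
w,Au_0,\ldots,Au_t\quad&\text{gives orthonormal vectors}\quad v_{-1},v_0,\ldots,v_t\in\R^n.
\end{align*}
Whenever a vector lies in the span of the basis vectors already chosen, the next basis vector is any unit vector orthogonal to them, selected by a fixed measurable rule. The index $-1$ is reserved for the noise, and we set $u_{-1}:=0$. For $-1\le s\le t$ let
\[
U_s:=[u_{-1}|\cdots|u_s],\qquad V_s:=[v_{-1}|\cdots|v_s],\qquad B_s:=A^*V_s,\qquad \proj_s:=\mathsf I-U_sU_s^*.
\]

By \eqref{eq:amp1} we have $z^s=w+\sqrt nAq^s+\lambda_sz^{s-1}$, so by induction $z^s$ lies in the column space of $V_s$. Write $z^s=\sqrt n\,V_sa^s$, where $a^s=(a^s_{-1},\ldots,a^s_s)^*$. Coefficient vectors are padded with zeros when necessary, and $e_{-1}$ is the coordinate vector with index $-1$. In this notation \eqref{eq:amp1} becomes
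\begin{equation}\label{eq:rec}
a^s=\frac{\norm w}{\sqrt n}\,e_{-1}+B_s^*q^s+\lambda_sa^{s-1},\qquad h^s=B_sa^s-q^s.
\end{equation}

\subsection{Concentrating Values}

We construct the variables in \eqref{eq:joint} from independent standard normals $Z_{-1},\ldots,Z_t$, independent of $\beta$. Set $Y_{-1}:=0$ and $Q_0:=\beta$. Once $Q_0,\ldots,Q_s$ are defined, where $s\le t$, Gram--Schmidt in the inner product $\langle\cdot,\cdot\rangle$ gives orthonormal variables $Y_0,\ldots,Y_s$. Define $\alpha^s=(\alpha^s_{-1},\ldots,\alpha^s_s)^*$ by $\alpha^s_{-1}:=\sigma$ and $\alpha^s_r:=\langle Y_r,Q_s\rangle$ for $0\le r\le s$. Then
\begin{equation}\label{eq:expand}
Q_s=\sum_{r=-1}^s\alpha^s_rY_r,\qquad \alpha^s_s=\sigma_s^\perp .
\end{equation}
Put $H_s:=\sum_{r=-1}^s\alpha^s_rZ_r$ and $Q_{s+1}:=\beta-\eta_s(\beta+H_s)$. These variables satisfy \eqref{eq:joint}, because $\E[H_rH_s]=(\alpha^r)^*\alpha^s=\sigma^2+\langle Q_r,Q_s\rangle$. In particular $\norm{\alpha^s}=\tau_s\le M$.

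Let $\hat\lambda_{s+1}:=\E[\eta_s'(\beta+H_s)]/\delta$, with $\hat\lambda_0:=0$ and $\alpha^{-1}:=0$. Gaussian integration by parts in $Z_r$ gives
\begin{equation}\label{eq:stein}
\langle Z_r,Q_s\rangle=-\hat\lambda_s\,\alpha^{s-1}_r\qquad(-1\le r\le t,\ \ 0\le s\le t+1).
\end{equation}

We also need bounds on sub-Gaussian norms, whose definition is recalled in Appendix \ref{app}. The inequality $|Q_{s+1}+\eta_s(0)|\le|\beta|+M|\beta+H_s|$ gives $\norm{Q_{s+1}+\eta_s(0)}_{\psi_2}\le C$. Since $\E Q_{s+1}^2\le\delta M^2$, it follows that $|\eta_s(0)|\le C$, and hence $\norm{Q_{s+1}}_{\psi_2}\le C$. Solving \eqref{eq:expand} for $Y_s$ then gives $\norm{Y_s}_{\psi_2}\le C(1+\sum_{r<s}\norm{Y_r}_{\psi_2})$. Therefore
\begin{equation}\label{eq:subg}
\norm{Q_s}_{\psi_2}\le C\quad(s\le t+1),\qquad \norm{Y_s}_{\psi_2}\le C^m\quad(s\le t).
\end{equation}

\subsection{Conditional Distribution Lemma}

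Given $\beta_0$ and $w$, we examine $A$ through the products
\begin{equation}\label{eq:order}
A^*v_{-1},\ \ Au_0,\ \ A^*v_0,\ \ Au_1,\ \ \ldots,\ \ Au_t,\ \ A^*v_t,
\end{equation}
in this order. Each vector being multiplied is determined by the earlier products. Indeed, $v_{-1}$ and $u_0$ are known at the start. Once $Au_s$ has been revealed, we know $v_s$, $z^s$ and $a^s$. Once $A^*v_s$ has been revealed, we know $x^s$ by \eqref{eq:rec}, and hence $\lambda_{s+1}$, $q^{s+1}$ and $u_{s+1}$.

Let $\xi_{-1},\ldots,\xi_t$ be standard Gaussian vectors in $\R^N$, independent of each other and of $(A,\beta_0,w)$. Let $\mathscr F_s$ be the $\sigma$-algebra generated by $\beta_0$, $w$, the products preceding $A^*v_s$ in \eqref{eq:order}, and the $\xi_r$ with $r<s$. Define
\[
\chi_s:=v_s^*Au_s\ge0,\qquad g_s:=\sqrt n\,\proj_sA^*v_s+(\mathsf I-\proj_s)\xi_s .
\]

\begin{lem}\label{lem:cond}
For $-1\le s\le t$, the vector $g_s$ is standard Gaussian and independent of $\mathscr F_s$, and
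\begin{equation}\label{eq:column}
A^*v_s=\chi_su_s+\frac1{\sqrt n}\,\proj_sg_s .
\end{equation}
For $s\ge0$, the variable $n\chi_s^2$ is chi-square with $n-s-1$ degrees of freedom.
\end{lem}

\begin{IEEEproof}
For $r<s$, the vector $Au_r$ lies in the column space of $V_r$, so $u_r^*A^*v_s=0$. Thus $(\mathsf I-\proj_s)A^*v_s=\chi_su_s$, which proves \eqref{eq:column}.

Condition on $\beta_0$ and $w$. At any stage of \eqref{eq:order}, let $\proj$ and $\proj'$ project onto the orthogonal complements of the $u$'s and the $v$'s multiplied so far. We claim that, given the products revealed so far, $\proj'A\proj$ is distributed as $\proj'\tilde A\proj$, where $\tilde A$ is an independent copy of $A$. This is true at the start. Suppose that it is true at some stage and that the next product is $Au$, so that $u=\proj u$ is a known unit vector. The component $(\mathsf I-\proj')Au$ is already known, being a sum of terms $v_r(A^*v_r)^*u$. Revealing $Au$ therefore amounts to revealing $(\proj'A\proj)u$. Conditionally, this vector is $\mathcal N(0,\proj'/n)$. It is also conditionally independent of $\proj'A(\proj-uu^*)$, because the two are jointly Gaussian and uncorrelated. So the claim holds at the next stage. A product $A^*v$ is handled by transposing, and there the new information $\proj A^*v$ is conditionally $\mathcal N(0,\proj/n)$.

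When $Au_s$ is about to be revealed, $\proj'$ has rank $n-s-1$ and $\chi_s=\norm{\proj'Au_s}$. This gives the law of $\chi_s$. When $A^*v_s$ is about to be revealed, $\proj=\proj_s$. Given $\mathscr F_s$, the two summands of $g_s$ are therefore independent, with laws $\mathcal N(0,\proj_s)$ and $\mathcal N(0,\mathsf I-\proj_s)$.
\end{IEEEproof}

\subsection{Main Concentration Lemma}

The vectors $\beta_0,g_{-1},\ldots,g_{s-1}$ are $\mathscr F_s$-measurable. By Lemma \ref{lem:cond}, the rows of $[\beta_0|g_{-1}|\cdots|g_t]$ are thus $N$ independent copies of $(\beta,Z_{-1},\ldots,Z_t)$. For a random variable $X=F(\beta,Z_{-1},\ldots,Z_t)$, define its normalized sample
\[
S(X):=\frac1{\sqrt n}\Big(F(\beta_{0,i},g_{-1,i},\ldots,g_{t,i})\Big)_{i=1}^N\in\R^N .
\]
The map $S$ is linear, and $S(X)^*S(X')$ is a sum of $N$ i.i.d.\ terms with total mean $\langle X,X'\rangle$. Put
\[
\bar q^s:=S(Q_s),\qquad \bar u_s:=S(Y_s),\qquad \bar U_s:=[\bar u_{-1}|\cdots|\bar u_s],\qquad G_s:=\frac1{\sqrt n}[g_{-1}|\cdots|g_s].
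\]
The columns of $G_s$ are the vectors $S(Z_r)$. By linearity we have the exact identities
\begin{equation}\label{eq:ideal}
\bar U_s\alpha^s=\bar q^s,\qquad G_s\alpha^s=S(H_s).
\end{equation}

\begin{lem}\label{lem:main}
For every $\e\in(0,1)$,
\[
P\big(\norm{q^{t+1}-\bar q^{t+1}}>\e\big)\le Cm^2\exp(-n\e^2/C^m).
\]
\end{lem}

\subsection{Remarks on Lemma \ref{lem:main}}

Lemma \ref{lem:cond} says that $B_s$ is close to $U_s+G_s$. Substituting this in \eqref{eq:rec} produces one cancellation in each equation. In the first, $G_s^*q^s$ cancels the Onsager term, by \eqref{eq:stein}. In the second, $U_sa^s$ cancels $q^s$, by \eqref{eq:ideal}. What remains of $h^s$ is the Gaussian vector $G_s\alpha^s$.

The Onsager coefficient needs a separate idea. A change of size $\e$ in $h^s$ can move a fraction of order $\e^{2/3}$ of the entries of $x^s$ across a jump of $\eta_s'$, so Euclidean closeness alone gives the wrong rate. Instead, we view $\beta^{s+1}$ as a Lipschitz function of $g_s$. Its divergence is almost exactly $na^s_s\lambda_{s+1}$. By Stein's identity the divergence is also close to $g_s^*\beta^{s+1}$, and this inner product is stable under Euclidean perturbations.

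\emph{Comparison with earlier work}: Lemma \ref{lem:cond} is Gaussian conditioning \cite{Bolt,BM}, arranged as an adaptive form of Bartlett's decomposition \cite{Bartlett}. Orthonormal bases generated by an iteration are used in \cite{Lu,LW1,LW2,Reeves}, and the device of completing a projected Gaussian vector with independent noise is taken from \cite{LW1,LW2,Reeves}. From Reeves \cite{Reeves} we also take the idea of building a comparison process from the Cholesky factor of the state evolution covariance, and bounding the error through the sample covariances of that process. The use of Stein's identity to estimate a divergence from a single sample appears in \cite{BZ}.

What is added here is the triangular reduction \eqref{eq:rec}, \eqref{eq:column} and the treatment of $\lambda_{s+1}$. In contrast to \cite{RV}, the induction involves no inverse Gram matrices, no test functions and no probability estimates. In contrast to \cite{LW2}, there is one Gaussian family and no covering argument. In contrast to \cite{Reeves}, there is no reduction to a symmetric matrix and no separate stability analysis of the iteration, and the empirical Onsager coefficient is included. The reduction relies on the linearity of the update of $z^s$, so it does not apply to the more general recursions also studied in these papers.

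\subsection{Proof of Theorem \ref{thm:main}}

Let $\bar\beta:=\beta_0-\sqrt n\,\bar q^{t+1}$. The pairs $(\bar\beta_i,\beta_{0,i})$ are independent copies of $(\eta_t(\beta+\tau_tZ),\beta)$, and by \eqref{eq:subg} both coordinates have sub-Gaussian norm at most $C$. Moreover $|\phi(x)-\phi(0)|\le M(1+\norm x)\norm x$. Bernstein's inequality (Lemma \ref{lem:bern}) shows that, outside an event of probability $Ce^{-n\e^2/C}$,
\begin{equation}\label{eq:iid}
\left|\frac1N\sum_{i=1}^N\phi(\bar\beta_i,\beta_{0,i})-\E\,\phi\big(\eta_t(\beta+\tau_tZ),\beta\big)\right|<\frac\e2
\qquad\text{and}\qquad \norm{\bar\beta}^2+\norm{\beta_0}^2\le Cn .
\end{equation}
Suppose that \eqref{eq:iid} holds and that $\norm{q^{t+1}-\bar q^{t+1}}\le\e'<1$, that is, $\norm{\beta^{t+1}-\bar\beta}\le\e'\sqrt n$. The pseudo-Lipschitz property and the Cauchy--Schwarz inequality give
\[
\frac1N\sum_{i=1}^N\big|\phi(\beta^{t+1}_i,\beta_{0,i})-\phi(\bar\beta_i,\beta_{0,i})\big|\le C\e' .
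\]
Choose $\e'=\e/(2C)$ and apply Lemma \ref{lem:main}. The probability $p$ on the left side of \eqref{eq:main} then satisfies $p\le Cm^2\exp(-n\e^2/C^m)$.

To remove the prefactor, put $\nu:=1/\log_2(Cm^2)\le1$. Then $p\le p^\nu\le2\exp(-\nu n\e^2/C^m)$. Since $1/\nu\le C^m$ and $m\le2(t+1)$, this gives \eqref{eq:main}. \hfill\IEEEQED

\section{Proof of Lemma \ref{lem:main}}\label{sec:lemproof}

Put $\gamma:=\e/C_1^m$, where the constant $C_1\ge2$ will be fixed at the end. No constant $C$ in Steps 1 and 2 depends on $C_1$. We may assume that
\begin{equation}\label{eq:large}
4m\le\gamma\min\{n,N\}.
\end{equation}
Otherwise $n\e^2\le4m\max\{1,\delta\}C_1^m$, and the bound in the lemma exceeds one when its constant is large enough.

\subsection{Step 1: An Event of High Probability}

We show that the following statements hold simultaneously, outside an event of probability $Cm^2\exp(-n\gamma^2/C^m)$.
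\begin{enumerate}
\item[(a)] $|S(X)^*S(X')-\langle X,X'\rangle|\le\gamma$ for all $X,X'$ among the $3m$ variables $Z_s,Y_s,Q_{s+1}$, $-1\le s\le t$.
\item[(b)] $\big|\norm w/\sqrt n-\sigma\big|\le\gamma$.
\item[(c)] $\norm{A^*v_s-u_s-g_s/\sqrt n}\le\gamma$ for $-1\le s\le t$.
\item[(d)] $\big|a^s_s\lambda_{s+1}-g_s^*\beta^{s+1}/n\big|\le C\gamma\big(1+|a^s_s|+\norm{\beta^{s+1}}^2/n\big)$ for $0\le s\le t$.
\end{enumerate}

\textbf{(a)} By \eqref{eq:subg}, each product $XX'$ has sub-exponential norm at most $C^m$. Apply Lemma \ref{lem:bern} to each of the $9m^2$ pairs.

\textbf{(b)} If $\sigma=0$, then $w=0$. Otherwise the left side is at most $|\norm w^2/n-\sigma^2|/\sigma$, and Lemma \ref{lem:bern} applies.

\textbf{(c)} By \eqref{eq:column}, the left side vanishes for $s=-1$. For $s\ge0$ it is at most
\[
|\chi_s-1|+\frac{\norm{(\mathsf I-\proj_s)g_s}}{\sqrt n}\le|\chi_s^2-\E\chi_s^2|+\frac mn+\frac{\norm{U_s^*g_s}}{\sqrt n}.
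\]
By Lemma \ref{lem:bern}, the first term on the right exceeds $\gamma/4$ with probability at most $2e^{-n\gamma^2/C}$. The second is at most $\gamma/4$ by \eqref{eq:large}. Since $g_s$ is independent of $U_s$, the variables $u_0^*g_s,\ldots,u_s^*g_s$ are standard normal. A union bound shows that the third term exceeds $\gamma/2$ with probability at most $2me^{-n\gamma^2/(8m)}$.

\textbf{(d)} Condition on $\mathscr F_s$ and write $b:=a^s_s$. By \eqref{eq:rec} and \eqref{eq:column}, we have $x^s=\mu+b\,\proj_sg_s$, where $\mu$, $b$ and $\proj_s$ are $\mathscr F_s$-measurable. Hence $\beta^{s+1}=f(g_s)$ for the map $f(g):=\eta_s(\mu+b\,\proj_sg)$, which is Lipschitz with constant $L:=M(1+|b|)\ge1$. Almost surely,
\[
\dv f(g_s)=b\sum_{i=1}^N(\proj_s)_{ii}\,\eta_s'(x^s_i).
\]
Indeed, if $b(\proj_s)_{ii}\ne0$, then $x^s_i$ has a conditional density and the chain rule applies almost surely. If $b(\proj_s)_{ii}=0$, then row $i$ of $b\,\proj_s$ vanishes and $f_i$ is constant. The numbers $1-(\proj_s)_{ii}$ are nonnegative and sum to $s+1\le\gamma n$, so
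\[
|\dv f(g_s)-nb\lambda_{s+1}|\le M|b|\gamma n .
\]
Lemma \ref{lem:stein} now gives (d), outside an event of conditional probability $2e^{-N\gamma^2}$.

\subsection{Step 2: A Deterministic Induction}

Assume (a)--(d). For $0\le s\le t+1$ define
\[
d_s:=\max\Big\{m\gamma,\ \ \norm{U_{s-1}-\bar U_{s-1}},\ \ \norm{q^s-\bar q^s},\ \ \norm{\lambda_sa^{s-1}-\hat\lambda_s\alpha^{s-1}}\Big\}.
\]
The three norms vanish at $s=0$, so $d_0=m\gamma$. We prove that, for $0\le s\le t$,
\begin{equation}\label{eq:step}
d_s\le1\quad\Longrightarrow\quad d_{s+1}\le Cd_s .
\end{equation}

Fix $s$ with $d_s\le1$. We write $\approx$ between two scalars, vectors or matrices whose difference has norm at most $Cd_s$. By (a), the Gram matrix of the vectors $S(Z_r),\bar u_r,\bar q^{r+1}$, $-1\le r\le t$, is within $3m\gamma\le3d_s$ of its mean in operator norm. The variables $Z_r$ are orthogonal, and so are the $Y_r$. It follows that $G_r$, $\bar U_r$ and $\bar q^{r+1}$ have norm at most $C$. The same holds for $\alpha^r$, $\lambda_{r+1}$ and $\hat\lambda_{r+1}$ by \eqref{eq:M}. Since $d_s\le1$, anything that is $\approx$ to one of these objects is bounded too. We may therefore add and multiply the relations $\approx$ below. The number of such operations does not depend on $s$ or $t$, and so neither does the resulting constant.

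\textbf{The basis.} By the definition of $u_s$, there is a number $\ell\ge0$ such that
\[
\ell u_s=q^s-U_{s-1}U_{s-1}^*q^s\approx\bar q^s-\bar U_{s-1}\bar U_{s-1}^*\bar q^s\approx\bar q^s-\sum_{r<s}\alpha^s_r\bar u_r=\sigma_s^\perp\bar u_s .
\]
The last two steps use (a) and \eqref{eq:ideal}. Since $\norm{u_s}=1$ and $\norm{\bar u_s}\approx1$, taking norms gives $\ell\approx\sigma_s^\perp$. Thus $\sigma_s^\perp u_s\approx\sigma_s^\perp\bar u_s$, and $u_s\approx\bar u_s$ because $\sigma_s^\perp\ge1/M$. Together with (c), this gives
\begin{equation}\label{eq:U}
U_s\approx\bar U_s,\qquad B_s\approx\bar U_s+G_s .
\end{equation}

\textbf{The residual.} By \eqref{eq:rec}, (b) and \eqref{eq:U},
\[
a^s\approx\big(\sigma e_{-1}+\bar U_s^*\bar q^s\big)+\big(G_s^*\bar q^s+\hat\lambda_s\alpha^{s-1}\big).
\]
The first bracket is $\approx\alpha^s$, by (a) and the definition of $\alpha^s$. The second is $\approx0$, by (a) and \eqref{eq:stein}. Hence
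\begin{equation}\label{eq:a}
a^s\approx\alpha^s .
\end{equation}

\textbf{The estimate.} By \eqref{eq:rec}, \eqref{eq:U}, \eqref{eq:a} and \eqref{eq:ideal},
\[
h^s\approx\bar U_s\alpha^s+G_s\alpha^s-\bar q^s=S(H_s).
\]
As $\eta_s$ is $M$-Lipschitz, $\norm{q^{s+1}-\bar q^{s+1}}\le M\norm{h^s-S(H_s)}$. Hence
\begin{equation}\label{eq:q}
q^{s+1}\approx\bar q^{s+1}.
\end{equation}

\textbf{The Onsager coefficient.} We now know that $a^s_s\approx\sigma_s^\perp$ and that $\beta^{s+1}/\sqrt n=q^0-q^{s+1}\approx\bar q^0-\bar q^{s+1}$. In particular, the right side of (d) is at most $C\gamma$. Using (d), (a) and \eqref{eq:stein} in turn,
\[
\sigma_s^\perp\lambda_{s+1}\approx S(Z_s)^*(\bar q^0-\bar q^{s+1})\approx\langle Z_s,Q_0-Q_{s+1}\rangle=\sigma_s^\perp\hat\lambda_{s+1}.
\]
Dividing by $\sigma_s^\perp\ge1/M$ and multiplying by \eqref{eq:a}, we obtain
\begin{equation}\label{eq:lam}
\lambda_{s+1}a^s\approx\hat\lambda_{s+1}\alpha^s .
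\end{equation}

Relations \eqref{eq:U}, \eqref{eq:q} and \eqref{eq:lam} prove \eqref{eq:step}. Now fix $C_1:=2C$, where $C\ge1$ is the constant in \eqref{eq:step}. Since $m\le2^m$, we have $C^sm\gamma\le C_1^m\gamma=\e<1$ for all $s\le t+1$. So \eqref{eq:step} can be applied for $s=0,\ldots,t$, and
\[
\norm{q^{t+1}-\bar q^{t+1}}\le d_{t+1}\le C^{t+1}m\gamma\le\e .
\]
Substituting $\gamma=\e/C_1^m$ in the probability bound of Step 1 proves the lemma. \hfill\IEEEQED

\appendices
\section{Concentration Lemmas}\label{app}

For $k\in\{1,2\}$ let $\norm X_{\psi_k}:=\inf\{K>0:\E\exp(|X/K|^k)\le2\}$. These are the sub-exponential ($k=1$) and sub-Gaussian ($k=2$) norms. They satisfy $\norm{XX'}_{\psi_1}\le\norm X_{\psi_2}\norm{X'}_{\psi_2}$; see \cite[Sec.~2.7]{Ver}.

\begin{applem}[Bernstein's inequality {\cite[Sec.~2.8]{Ver}}]\label{lem:bern}
There is an absolute constant $c>0$ with the following property. If $X_1,\ldots,X_k$ are independent and $\norm{X_i}_{\psi_1}\le K$ for all $i$, then for $u>0$,
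\[
P\left(\Big|\sum_{i=1}^k(X_i-\E X_i)\Big|\ge u\right)\le2\exp\left(-c\min\Big\{\frac{u^2}{kK^2},\frac uK\Big\}\right).
\]
\end{applem}

Stein's identity states that $g^*f(g)-\dv f(g)$ has mean zero, and the next lemma bounds its tails. The method of proof is known. It is the finite-dimensional form of Ramer's change of variables \cite{Ramer}, and a closely related bound is derived in this way in \cite[Appendix B]{CCLZ}. We use two facts from \cite[Ch.~3]{EG}. A Lipschitz map $T:\R^N\to\R^N$ has a Jacobian matrix $DT$ almost everywhere. If $T$ is also injective, then $\int\rho(T(x))\,|\det DT(x)|\,dx\le\int\rho(x)\,dx$ for every Borel function $\rho\ge0$.

\begin{applem}\label{lem:stein}
Let $f:\R^N\to\R^N$ be $L$-Lipschitz with $L>0$, let $g\sim\mathcal N(0,\mathsf I_N)$, and let $0<\gamma\le1/2$. With probability at least $1-2e^{-N\gamma^2}$,
\[
|\dv f(g)-g^*f(g)|\le\gamma\left(2LN+\frac{\norm{f(g)}^2}{2L}\right).
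\]
\end{applem}

\begin{IEEEproof}
Replacing $f$ by $f/L$, we may take $L=1$. The map $T(x):=x+\gamma f(x)$ is Lipschitz and injective. Since $\norm{Df}\le1$, the power series of the logarithm gives
\[
\log\det(\mathsf I+\gamma Df)\ge\gamma\dv f-N\sum_{k\ge2}\frac{\gamma^k}k\ge\gamma\dv f-N\gamma^2 .
\]
Taking $\rho$ to be the standard Gaussian density, we obtain
\[
1\ge\int\rho(T(x))\det DT(x)\,dx\ge\E\exp\Big(\gamma\big(\dv f(g)-g^*f(g)\big)-\frac{\gamma^2}2\norm{f(g)}^2-N\gamma^2\Big).
\]
By Markov's inequality, the exponent exceeds $N\gamma^2$ with probability at most $e^{-N\gamma^2}$. This is one half of the claim, and the other half follows on replacing $f$ by $-f$.
\end{IEEEproof}

\end{document}
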